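\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The Hochschild dimension of $\ell^1(\mathbb Z_+^k)$\\ for symmetric and for general coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{propn}[thm]{\sc Proposition}
\newtheorem{lemma}[thm]{\sc Lemma}
\newtheorem{coroll}[thm]{\sc Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Nat}{\mathbb N}
\newcommand{\Cplx}{\mathbb C}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Har}{\mathcal Har\mathcal H}
\newcommand{\ptp}{\mathbin{\widehat\otimes}}
\newcommand{\sid}{\mathsf{id}}
\newcommand{\sh}{\mathsf s}
\newcommand{\be}{\mathbf e}
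\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\maketitle

\begin{abstract}
We express the Hochschild homology and cohomology of $\ell^1(\Z_+^k)$, with arbitrary symmetric coefficients, through explicit Koszul complexes. They vanish above degree $2k$, and this bound is sharp. Along the way we prove Harrison's K\"unneth formula for all unital commutative Banach algebras. As an application we calculate the cohomology of $\ell^1(\Z_+^k)$ with coefficients in itself, in every degree. Symmetry cannot be dispensed with: there is a dual bimodule over $\ell^1(\Z_+)$ whose cohomology contains the bounded cohomology of every countable group.
\end{abstract}

\section{Introduction}

The Hochschild cohomology of the polynomial ring $\Cplx[z_1,\dots,z_k]$ vanishes above degree $k$, whatever the coefficients. This is no longer so for its completion $\fA_k=\ell^1(\Z_+^k)$: already $A=\ell^1(\Z_+)$ has $\cH^2(A,A)\neq0$, see \cite{DD}. It is natural to ask whether some other bound takes the place of $k$.

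The simplicial (co)homology of these algebras was found by Gourdeau, Johnson and White \cite{GJW} and by Gourdeau, Lykova and White \cite{GLW}. From their results Choi \cite[Theorems 6.4 and 6.10]{Choi} deduced that the Harrison cohomology with coefficients in a unit-linked symmetric bimodule $M$ satisfies
\begin{equation}\label{eq:choi}
\Har^n(\fA_k,M)\cong\bigoplus_{i=1}^k\Ext_A^{n-1}(\cH_1(A,A),M_i)\cong\bigoplus_{i=1}^k\cH^n(A,M_i)\qquad(n\geq1),
\end{equation}
where $M_i$ is $M$ with $A$ acting through the $i$th variable. This describes one of the $n$ Hodge summands of $\cH^n(\fA_k,M)$, and does not decide whether the groups on the right vanish for large $n$. It is also an instance of Harrison's formula for a tensor product \cite{Harr}, whose validity for Banach algebras in general was left open in \cite[\S4]{Choi}.

We settle these questions by proving the following.
\begin{itemize}
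\item[$(i)$] For \emph{any} unital commutative Banach algebras $B_1,\dots,B_k$ and any unit-linked symmetric bimodule $M$ over their tensor product,
\[ \Har^n(B_1\ptp\cdots\ptp B_k,M)\cong\bigoplus\nolimits_{i}\Har^n(B_i,M)\qquad(n\ge1). \]
\item[$(ii)$] \emph{Every} Hodge summand $\cH^{p,q}(\fA_k,M)$ is computed by explicit Koszul complexes of length $p$. It is nonzero for some symmetric $M$ if and only if $0\le q\le p\le k$. Thus the groups in \eqref{eq:choi} are zero for all $n\geq3$, and $\cH^n(\fA_k,M)=0$ for all $n>2k$. Neither bound can be lowered.
\item[$(iii)$] $\cH^n(\fA_k,\fA_k)$ is an explicit infinite-dimensional Banach space for $n=0,2,\dots,2k$, and is zero for all other $n$.
\item[$(iv)$] Without symmetry there is no bound, even for $k=1$. There is a Banach $\fA_k$-module $X$ such that $\cH^n(\fA_k,\mathcal L(X,X'))=\Ext^n_{\fA_k}(X,X')$ is infinite-dimensional for every $n\geq2$.
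\end{itemize}

\subsection*{Overview of the paper}

The principal results are Theorems \ref{t:main} and~\ref{t:nonsym}. Section~\ref{s:kunneth} proves $(i)$. The algebra used there is standard (see \cite{Kassel} and \cite[Ch.~4]{Loday}); what matters is that the Eilenberg--Zilber homotopies are bounded module maps, so that no resolution by free algebras is needed. K\"unneth theorems for the undecomposed Hochschild complex of Banach algebras can be found in \cite{GLW,Lyk}.

The key to $(ii)$ and $(iii)$ is a free resolution of $\cH_1(A,A)$ of length one, constructed in Section~\ref{s:res} and applied in Sections \ref{s:main} and~\ref{s:calc}. As in \cite{Choi}, we take the simplicial homology of $A$ from \cite{GJW,GLW}.

For $(iv)$, we show in Section~\ref{s:nonsym} that the bounded cochain complex of a free monoid is a retract of a Hochschild complex of $A$. We then use the recent convex splitting method of Monod and Zhou \cite{MZ}. They state their theorem for groups, so the version for monoids is proved in an appendix.

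\section{Preliminaries and notation}

\subsection{Complexes of Banach modules}

We write $\Z_+=\{0,1,\dots\}$ and $\Nat=\{1,2,\dots\}$. All Banach algebras are complex and unital, all modules are unit-linked Banach modules, and all module maps are bounded. The symbols $A$ and $\fA_k=A^{\ptp k}$ keep the meaning given above, with generators $z$ and $z_1,\dots,z_k$. The dual of $X$ is $X'$. An isomorphism $\cong$ of seminormed spaces is a bounded linear map with a bounded inverse. For $\Ext$ and other background, see \cite{Hel}.

Let $B$ be a commutative Banach algebra. For non-negatively graded complexes of $B$-modules, $P_*\simeq Q_*$ means that there is a homotopy equivalence in which the chain maps and the homotopies are bounded $B$-module maps in each degree. Such equivalences induce isomorphisms of seminormed spaces on homology. They are preserved by $\Hom_B(-,M)$, by $M\ptp_B-$, and by projective tensor products of complexes.

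For a set $J$, the free module $\ell^1(J,B)=B\ptp\ell^1(J)$ satisfies
\begin{equation}\label{eq:free}
\Hom_B(\ell^1(J,B),M)=\ell^\infty(J,M),\qquad M\ptp_B\ell^1(J,B)=\ell^1(J,M).
\end{equation}
We call a module \emph{$\ell^1$-projective} if it is a direct summand of some $\ell^1(J,B)$.

\begin{lemma}\label{l:compare}
Let $0\leftarrow Y\leftarrow P_*$ and $0\leftarrow Y\leftarrow Q_*$ be exact complexes of $B$-modules, with all $P_n$ and $Q_n$ being $\ell^1$-projective. Then $P_*\simeq Q_*$, and every chain map of modules $P_*\to Q_*$ over $\sid_Y$ is such an equivalence.
\end{lemma}

\begin{proof}
By the open mapping theorem, a bounded family of vectors can be lifted to a bounded family through any surjection of Banach spaces. By \eqref{eq:free}, a module map defined on an $\ell^1$-projective module can therefore be lifted through any surjective module map. In an exact complex each differential maps onto the kernel of the next, which is closed. The usual inductive construction of chain maps and homotopies now applies.
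\end{proof}

\subsection{Hochschild complexes and their Hodge summands}

For a $B$-bimodule $M$, the Hochschild chain and cochain complexes are denoted by $\cC_*(B,M)$ and $\cC^*(B,M)$. Thus $\cC_n(B,M)=M\ptp B^{\ptp n}$, while $\cC^n(B,M)$ consists of the bounded $n$-linear maps $B^n\to M$. Put $\cC_*(B)=\cC_*(B,B)$. Since $B$ is commutative, this is a complex of $B$-modules for the action on the first factor. If $M$ is \emph{symmetric}, meaning that the left and right actions agree, then
\begin{equation}\label{eq:uct}
\cC^*(B,M)=\Hom_B(\cC_*(B),M),\qquad \cC_*(B,M)=M\ptp_B\cC_*(B).
\end{equation}

For a vector space $V$, let $\times$ be the signed shuffle product on $T(V)=\bigoplus_{n\ge0}V^{\otimes n}$, and put
\[ \lambda(v_1,\dots,v_n)=\sum_{r=0}^n(v_1,\dots,v_r)\times(v_{r+1},\dots,v_n). \]
With deconcatenation as coproduct, $T(V)$ is a graded-commutative bialgebra. Its coproduct and its product are both algebra homomorphisms, and $\lambda$ is their composite. Hence
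\begin{equation}\label{eq:mult}
\lambda(\xi\times\xi')=\lambda\xi\times\lambda\xi'.
\end{equation}

We need the following form of the Hodge decomposition of Gerstenhaber and Schack (\cite{GS}; see also \cite[\S4.5]{Loday}). There are orthogonal idempotents $e_n(0),\dots,e_n(n)$ in $\mathbb QS_n$, with sum $1$ and with $e_n(0)=0$ for $n\ge1$, such that
\[ \lambda=\sum\nolimits_p2^pe_n(p)\quad\text{on }V^{\otimes n}. \]
Set $e_n(p)=0$ for $p>n$. For each $p$, the maps $\sid\otimes e_n(p)$ commute with the Hochschild boundary of a commutative algebra.

These maps are finite linear combinations of permutations, so they act on $\cC_*(B)$ as bounded module maps. Their ranges give a decomposition
\[ \cC_*(B)=\bigoplus\nolimits_{p\geq0}\cC_*^{(p)}(B), \]
finite in each degree, in which $\cC^{(p)}_*(B)$ is the $2^p$-eigenspace of $\Lambda=\sid\otimes\lambda$. The complex $\cC^{(0)}_*(B)$ is just $B$ in degree $0$. For symmetric $M$ we put
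\[
\cH^{p,q}(B,M)=H^{p+q}\bigl(\Hom_B(\cC^{(p)}_*(B),M)\bigr),\qquad
\cH_{p,q}(B,M)=H_{p+q}\bigl(M\ptp_B\cC^{(p)}_*(B)\bigr).
\]
By \eqref{eq:uct}, $\cH^n=\bigoplus_{p+q=n}\cH^{p,q}$, and likewise for homology. The \emph{Harrison} groups are $\Har^n=\cH^{1,n-1}$ and $\Har_n=\cH_{1,n-1}$.

\section{A K\"unneth formula for the Hodge summands}\label{s:kunneth}

\begin{thm}\label{t:kunneth}
Let $B_1,\dots,B_k$ be unital commutative Banach algebras and let $B=B_1\ptp\cdots\ptp B_k$. For each $p\geq0$ there is a homotopy equivalence of complexes of $B$-modules
\[ \cC^{(p)}_*(B)\simeq\bigoplus_{p_1+\dots+p_k=p}\cC^{(p_1)}_*(B_1)\ptp\cdots\ptp\cC^{(p_k)}_*(B_k). \]
\end{thm}

\begin{proof}
By induction we may take $k=2$. The spaces $E_{r,s}=\cC_r(B_1)\ptp\cC_s(B_2)$ form a bisimplicial object, whose faces are the Hochschild faces and whose degeneracies insert an identity element. All these operators are bounded $B$-module maps. The total complex is $\cC_*(B_1)\ptp\cC_*(B_2)$. After reordering tensor factors, the complex of the diagonal $(E_{n,n})$ is $\cC_*(B)$.

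The Eilenberg--Zilber theorem says that, for a bisimplicial abelian group, the shuffle map $\nabla$ from the total complex to the diagonal complex is a homotopy equivalence, and that a homotopy inverse $g$ and both homotopies can be chosen naturally (\cite[\S2]{DP}; see also \cite[\S8.5]{Weibel}). Each component of these maps is a natural transformation $E_{r,s}\to E_{r',s'}$. Evaluating it on the free bisimplicial abelian group with one generator in bidegree $(r,s)$ shows that it is a finite integer combination of bisimplicial operators. In our situation, therefore, $\nabla$, $g$ and the homotopies are bounded $B$-module maps.

Regard $T(B_1)$ and $T(B_2)$ as subspaces of $T(B)$. The shuffle map is then given by
\[ \nabla\bigl((b_1\otimes\xi_1)\otimes(b_2\otimes\xi_2)\bigr)=(b_1\otimes b_2)\otimes(\xi_1\times\xi_2)
\qquad(b_i\in B_i,\ \xi_i\in T(B_i)), \]
see \cite[\S4.2]{Loday}. By \eqref{eq:mult} and continuity, $\Lambda\nabla=\nabla(\Lambda\ptp\Lambda)$. So $\nabla$ intertwines the projections $\pi_p$ onto the $2^p$-eigenspaces in its domain and codomain. These eigenspaces are the two complexes in the statement. Let $\iota_p$ denote their inclusions and $\nabla_p$ the restriction of $\nabla$. Then
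\[ (\pi_pg\iota_p)\nabla_p=\pi_p(g\nabla)\iota_p,\qquad \nabla_p(\pi_pg\iota_p)=\pi_p(\nabla g)\iota_p, \]
and both maps are homotopic to $\pi_p\iota_p=\sid$.
\end{proof}

\begin{coroll}[Harrison's formula for Banach algebras]\label{c:harrison}
Let $B$ be as above and let $M$ be a symmetric $B$-bimodule. For every $n\geq1$,
\[ \Har^n(B,M)\cong\bigoplus_{i=1}^k\Har^n(B_i,M),\qquad \Har_n(B,M)\cong\bigoplus_{i=1}^k\Har_n(B_i,M). \]
\end{coroll}

\begin{proof}
For $p=1$, the $i$th summand in Theorem~\ref{t:kunneth} is the tensor product of $\cC_*^{(1)}(B_i)$ with the algebras $B_l$, $l\neq i$. The functors $\Hom_B(-,M)$ and $M\ptp_B-$ take it to $\Hom_{B_i}(\cC_*^{(1)}(B_i),M)$ and $M\ptp_{B_i}\cC_*^{(1)}(B_i)$ respectively.
\end{proof}

\section{A resolution of length one for $\cH_1(A,A)$}\label{s:res}

Let $\Omega$ be the space $\ell^1(\Nat)$, with standard basis $(\omega_N)_{N\geq1}$ and with the contractive $A$-module action
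\[ z^a\cdot\omega_N=\frac N{N+a}\,\omega_{N+a}. \]
Define a module map $\kappa:\cC_1(A)\to\Omega$ by $\kappa(1\otimes1)=0$ and
\[ \kappa(z^a\otimes z^b)=\frac b{a+b}\,\omega_{a+b}\qquad(a+b\geq1). \]
The following result identifies $\Omega$ with $\cH_1(A,A)$. It is all that we need about simplicial homology.

\begin{thm}[{\cite{GJW}, \cite[Proposition 7.3]{GLW}; see also \cite[\S6]{Choi}}]\label{t:GJW}
The complex
\[ 0\leftarrow\Omega\xleftarrow{\ \kappa\ }\cC_1(A)\leftarrow\cC_2(A)\leftarrow\cC_3(A)\leftarrow\cdots \]
is exact.
\end{thm}

One should think of $\omega_N$ as $d(z^N)$. We show that the elements $d(z^{2^j})$ generate $\Omega$, and that the identities $d(a^2)=2a\,da$ for $a=z^{2^j}$ freely generate the relations between them. A related use of doubling, in a proof that $\kappa$ has the stated kernel, appears in \cite[Appendix A]{Choi}.

Let $P=\ell^1(\Z_+,A)$, with free generators $u_0,u_1,\dots$. Define module maps $\eta:P\to\Omega$ and $\partial:P\to P$ by
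\[ \eta(u_j)=\omega_{2^j},\qquad \partial(u_j)=2z^{2^j}u_j-u_{j+1}. \]

\begin{propn}\label{p:res}
The sequence $0\leftarrow\Omega\xleftarrow{\eta}P\xleftarrow{\partial}P\leftarrow0$ is exact, and splits as a sequence of Banach spaces.
\end{propn}

\begin{proof}
Fix $N\geq1$ and choose $m$ with $2^m\le N<2^{m+1}$. Put
\[ x_j=z^{N-2^j}u_j\quad(0\le j\le m),\qquad y_j=z^{N-2^{j+1}}u_j\quad(0\le j<m). \]
As $N$ varies, the $x_j$ run once through the standard $\ell^1$-basis of the domain of $\eta$, and the $y_j$ run once through that of the domain of $\partial$. We have
\[ \eta x_j=\frac{2^j}N\,\omega_N,\qquad\partial y_j=2x_j-x_{j+1}, \]
so $\eta\partial=0$. Define linear maps $\sigma:\Omega\to P$ and $\rho:P\to P$ on basis vectors by
\[ \sigma\omega_N=\frac N{2^m}\,x_m,\qquad \rho x_j=\sum_{i=j}^{m-1}2^{j-i-1}y_i. \]
Then $\|\sigma\|\le2$ and $\|\rho\|\le1$. Clearly $\eta\sigma=\sid$. Finally,
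\[ \rho\partial y_j=2\rho x_j-\rho x_{j+1}=y_j,\qquad \partial\rho x_j=x_j-2^{j-m}x_m=x_j-\sigma\eta x_j. \]
Thus $\sigma$ and $\rho$ form a bounded contracting homotopy.
\end{proof}

Let $K_*$ be the complex $P\xleftarrow{\partial}P$, placed in degrees $1$ and $2$.

\begin{coroll}\label{c:onevar}
As complexes of $A$-modules, $\cC_*^{(1)}(A)\simeq K_*$, and $\cC_*^{(p)}(A)\simeq0$ for $p\geq2$.
\end{coroll}

\begin{proof}
Each $\cC_n^{(p)}(A)$ is a summand of $\cC_n(A)=\ell^1(\Z_+^n,A)$, so is $\ell^1$-projective. Since $\cC_1(A)=\cC^{(1)}_1(A)$, the complex in Theorem~\ref{t:GJW} is the direct sum of $0\leftarrow\Omega\leftarrow\cC^{(1)}_*(A)$ and the complexes $\cC^{(p)}_*(A)$ for $p\geq2$. All of these are therefore exact. For $p=1$ apply Lemma~\ref{l:compare} with $Y=\Omega$, using Proposition~\ref{p:res}. For $p\ge2$ apply it with $Y=0$.
\end{proof}

\section{Hochschild (co)homology via Koszul complexes}\label{s:main}

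Let $T=(T_i)_{i\in I}$ be a finite family of commuting operators on a Banach space $Y$, and let $(\theta_i)$ be the standard basis of $\Cplx^I$. The \emph{Koszul cochain complex} $\cK^*(T;Y)$ has the space $Y\otimes\bigwedge^q\Cplx^I$ in degree $q$, and differential $\sum_iT_i\otimes(\theta_i\wedge-)$. The \emph{Koszul chain complex} $\cK_*(T;Y)$ has the same terms, with exterior multiplication by $\theta_i$ replaced by the corresponding contraction. Both are zero outside degrees $0,\dots,|I|$.

Let $M$ be a symmetric $\fA_k$-bimodule and let $I\subseteq\{1,\dots,k\}$. Write $\be_i$ for the $i$th unit vector of $\Z_+^I$, and $mu_j$ for the element of $\ell^1(\Z_+^I,M)$ with value $m$ at $j$ and $0$ elsewhere. Define commuting families $D_I=(D_i)_{i\in I}$ on $\ell^\infty(\Z_+^I,M)$ and $\partial_I=(\partial_i)_{i\in I}$ on $\ell^1(\Z_+^I,M)$ by
\begin{equation}\label{eq:D}
(D_if)(j)=2z_i^{2^{j_i}}f(j)-f(j+\be_i),\qquad
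\partial_i(mu_j)=2\bigl(z_i^{2^{j_i}}m\bigr)u_j-mu_{j+\be_i}.
\end{equation}

\begin{thm}\label{t:main}
Let $M$ be a unit-linked symmetric Banach $\fA_k$-bimodule. For all $p,q\geq0$ there are isomorphisms of seminormed spaces, natural in $M$,
\begin{align*}
\cH^{p,q}(\fA_k,M)&\cong\bigoplus_{|I|=p}H^q\bigl[\cK^*(D_I;\ell^\infty(\Z_+^I,M))\bigr],\\
\cH_{p,q}(\fA_k,M)&\cong\bigoplus_{|I|=p}H_q\bigl[\cK_*(\partial_I;\ell^1(\Z_+^I,M))\bigr],
\end{align*}
where $I$ runs over subsets of $\{1,\dots,k\}$. These groups vanish unless $q\le p\le k$. In particular,
\begin{align*}
\Har^n(\fA_k,M)=\Har_n(\fA_k,M)&=0\qquad(n\geq3),\\
\cH^n(\fA_k,M)=\cH_n(\fA_k,M)&=0\qquad(n>2k).
\end{align*}
\end{thm}

\begin{proof}
Let $K^I_*$ be the $k$-fold projective tensor product whose $i$th factor is $K_*$ if $i\in I$, and is $A$ in degree $0$ otherwise. Theorem~\ref{t:kunneth} and Corollary~\ref{c:onevar} give
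\begin{equation}\label{eq:model}
\cC_*^{(p)}(\fA_k)\simeq\bigoplus\nolimits_{|I|=p}K^I_*
\end{equation}
as complexes of $\fA_k$-modules.

In degree $p+q$, the complex $K_*^I$ has one copy of $\ell^1(\Z_+^I,\fA_k)$ for each $q$-element subset $J$ of $I$. Here $J$ records the factors that are taken in degree $2$. If $i\in J$ is the $t$th element of $I$, the component of the differential from $J$ to $J\setminus\{i\}$ is
\[ (-1)^{t-1}(-1)^{|\{l\in J\,:\,l<i\}|}\,\partial_i. \]
The first sign disappears when $\theta_i$ is replaced by $(-1)^{t-1}\theta_i$. So $K^I_*$ is isomorphic to $\cK_*(\partial_I;\ell^1(\Z_+^I,\fA_k))$, with degrees raised by $p$.

Now apply $\Hom_{\fA_k}(-,M)$ and $M\ptp_{\fA_k}-$ to \eqref{eq:model}, and use \eqref{eq:free}. Precomposition with $\partial_i$ is $D_i$, so we obtain both isomorphisms. The right-hand sides are zero if $p>k$ or $q>p$.
\end{proof}

\begin{rem}
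Since the sequence in Proposition~\ref{p:res} splits, its tensor powers give admissible free resolutions of the tensor powers of $\Omega$. The summand of $\cH^{p,q}$ indexed by $I$ is therefore $\Ext^q_{\ell^1(\Z_+^I)}(\Omega^{\ptp p},M)$. The case $p=1$ recovers \eqref{eq:choi}.
\end{rem}

In one variable the isomorphism has a simple description.

\begin{coroll}
Let $M$ be a symmetric $A$-bimodule. Then $\cH^n(A,M)=0$ for $n\geq3$, and the map $\psi\mapsto(\psi(z^{2^j},z^{2^j}))_{j\ge0}$ induces an isomorphism
\[ \cH^2(A,M)\cong\ell^\infty(\Z_+,M)\Big/\Bigl\{(2z^{2^j}m_j-m_{j+1})_{j\geq0}:(m_j)\in\ell^\infty(\Z_+,M)\Bigr\}. \]
\end{coroll}

\begin{proof}
Send $u_j\in K_1$ to $1\otimes z^{2^j}$, and $u_j\in K_2$ to $1\otimes z^{2^j}\otimes z^{2^j}$. This defines a chain map $K_*\to\cC_{*\geq1}(A)$ over $\sid_\Omega$, which is a homotopy equivalence by Lemma~\ref{l:compare}. Apply $\Hom_A(-,M)$.
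\end{proof}

\section{Calculation of $\cH^*(\fA_k,\fA_r)$}\label{s:calc}

Fix $0\le r\le k$ and put $\fA_0=\Cplx$. We make $\fA_r$ a symmetric $\fA_k$-bimodule by letting $z_1,\dots,z_r$ act by multiplication and the other variables act as zero. It is a dual module, with predual $c_0(\Z_+^r)$.

For $J\subseteq\{1,\dots,r\}$, let $V_J$ be the set of all $f\in\ell^\infty(\Z_+^J,\fA_r)$ such that, for each $j$, only monomials $z^\alpha$ with
\[ \alpha_i<2^{j_i}\quad\text{for all }i\in J \]
occur in $f(j)$. This is a Banach space. We have $V_\emptyset=\fA_r$, and every $V_J$ contains the space $\ell^\infty(\Z_+^J)$ of scalar-valued functions.

\begin{thm}\label{t:calc}
For $0\le q\le p\le k$,
\[ \cH^{p,q}(\fA_k,\fA_r)\cong\bigoplus_{J\subseteq\{1,\dots,r\},\ |J|=q}V_J^{\oplus\binom{k-r}{p-q}}. \]
\end{thm}

The proof uses an elementary lemma.

\begin{lemma}\label{l:koszul}
Let $J\subseteq I$ be finite sets, and let $T_i,R_i$ $(i\in I)$ be operators on a Banach space $Y$, such that operators with different indices commute. Suppose that $R_iT_i=\sid$ for $i\in J$, and that $T_iR_i=\sid$ for $i\notin J$. Then $\cK^*(T;Y)$ is homotopy equivalent to the space
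\[ \bigcap_{i\in J}\ker R_i\ \cap\bigcap_{i\in I\setminus J}\ker T_i \]
placed in degree $|J|$.
\end{lemma}

\begin{proof}
We use induction on $|I|$, the empty case being trivial. Fix $i\in I$ and let $T'$ be the family with $T_i$ omitted. Then $\cK^*(T;Y)$ is the total complex of the chain map $T_i:\cK^*(T';Y)\to\cK^*(T';Y)$.

If $i\in J$, decompose the target using $Y=T_iY\oplus\ker R_i$. If $i\notin J$, decompose the source using $Y=R_iY\oplus\ker T_i$. In each case both summands are closed, and invariant under all the operators with other indices. So $\cK^*(T;Y)$ is the direct sum of the total complex of an isomorphism, which is contractible, and one further complex. In the first case this is $\cK^*(T';\ker R_i)$ with degrees raised by one, and in the second it is $\cK^*(T';\ker T_i)$. The inductive hypothesis applies to either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:calc}]
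Fix $I$ with $|I|=p$, and put $J=I\cap\{1,\dots,r\}$ and $Y=\ell^\infty(\Z_+^I,\fA_r)$. Write $D_i=2U_i-S_i$, where
\[ (U_if)(j)=z_i^{2^{j_i}}f(j),\qquad(S_if)(j)=f(j+\be_i). \]

Suppose $i\in J$. Let $\beta_i$ be the backward shift on $\fA_r$ in the variable $z_i$, which sends $z^\alpha$ to $z^\alpha/z_i$ if $\alpha_i>0$ and to $0$ otherwise. Put $(L_if)(j)=\beta_i^{2^{j_i}}f(j)$. Then $L_iU_i=\sid$ and $\|L_iS_i\|\le1$. So $L_iD_i=2-L_iS_i$ is invertible, and
\[ R_i=(2-L_iS_i)^{-1}L_i \]
is a left inverse for $D_i$. Its kernel is $\ker L_i$, which consists of those $f$ for which each $f(j)$ has degree less than $2^{j_i}$ in $z_i$.

Suppose $i\in I\setminus J$. Then $D_i=-S_i$. A right inverse is given by $(R_if)(j)=-f(j-\be_i)$ for $j_i>0$, and $(R_if)(j)=0$ for $j_i=0$. The kernel of $D_i$ consists of the functions supported on $\{j:j_i=0\}$.

The operators with index $i$ involve only the coordinate $j_i$ and the exponent of $z_i$, so operators with different indices commute. By Lemma~\ref{l:koszul}, $\cK^*(D_I;Y)$ is homotopy equivalent to $V_J$ in degree $|J|$. Each $J$ of size $q$ arises from $\binom{k-r}{p-q}$ sets $I$, and the result follows from Theorem~\ref{t:main}.
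\end{proof}

Taking $r=q$, and then $r=k$, gives the following two corollaries.

\begin{coroll}
The range in Theorem~\ref{t:main} is exact, even for dual modules: $\cH^{p,q}(\fA_k,\fA_q)\neq0$ whenever $0\le q\le p\le k$.
\end{coroll}

\begin{coroll}
If $n$ is odd or $n>2k$, then $\cH^n(\fA_k,\fA_k)=0$. For $0\le p\le k$,
\[ \cH^{2p}(\fA_k,\fA_k)=\cH^{p,p}(\fA_k,\fA_k)\cong\bigoplus\nolimits_{|J|=p}V_J, \]
and this is an infinite-dimensional Banach space.
\end{coroll}

\begin{rem}
Degree $2$ was treated in \cite{DD} for $k=1$ and in \cite[Theorem 7.2]{Choi} for all $k$. In the latter the group is described as a space of derivations.
\end{rem}

\section{Coefficients that are not symmetric}\label{s:nonsym}

Theorem~\ref{t:main} might suggest that $\cH^n(\fA_k,M)=0$ for $n>2k$ and all bimodules $M$, or at least all dual ones. We show that this is false.

For a monoid $S$, let $\cC_b^n(S)=\ell^\infty(S^n)$. The differential $\cC_b^{n-1}(S)\to\cC_b^n(S)$ is $\sum_{i=0}^n(-1)^i\delta_i$, where $\delta_0$ omits the first argument, $\delta_n$ omits the last, and the other $\delta_i$ multiply the $i$th and $(i+1)$th arguments. The cohomology of this complex is the \emph{bounded cohomology} $H_b^*(S)$, with trivial complex coefficients. We use integral notation for means.

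Let $F$ be the set of finitely supported integer sequences $x=(x_1,x_2,\dots)$, and let $\sh x=(x_2,x_3,\dots)$. Make $X=\ell^1(F)$ an $A$-module by letting $z$ send the point mass at $x$ to the point mass at $\sh x$. The dual bimodule $\cN=\mathcal L(X,X')=(X\ptp X)'$ is the space $\ell^\infty(F\times F)$, with actions
\[ (z\cdot f)(x,y)=f(\sh x,y),\qquad(f\cdot z)(x,y)=f(x,\sh y). \]
We let $\fA_k$ act on $X$ and $\cN$ through the homomorphism $\fA_k\to A$ which sends $z_1$ to $z$ and the other variables to $0$. Recall that $\cH^n(\fA_k,\cN)=\Ext^n_{\fA_k}(X,X')$; see \cite[\S III.4]{Hel}.

\begin{thm}\label{t:nonsym}
Let $k\geq1$. For every countable group $G$ and every $n$, there is a linear isometric embedding
\[ H^n_b(G)\longrightarrow\cH^n(\fA_k,\cN) \]
with a contractive left inverse. In particular, $\cH^n(\fA_k,\cN)$ is infinite-dimensional for every $n\geq2$.
\end{thm}

Let $W$ be the free monoid on the alphabet $\Z$. Its elements are finite words whose letters are integers, and its product is concatenation. We write $|w|$ for the length of $w$.

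\begin{propn}\label{p:words}
There are contractive chain maps $\Phi:\cC_b^*(W)\to\cC^*(A,\cN)$ and $\Psi:\cC^*(A,\cN)\to\cC_b^*(W)$ with $\Psi\Phi=\sid$.
\end{propn}

\begin{proof}
Identify $\psi\in\cC^n(A,\cN)$ with the bounded function
\[ \psi(a_1,\dots,a_n;x,y)=\psi(z^{a_1},\dots,z^{a_n})(x,y) \]
on $\Z_+^n\times F\times F$. The Hochschild coboundary from degree $n-1$ to degree $n$ is $\sum_{i=0}^n(-1)^i\delta_i$. For $0<i<n$ the map $\delta_i$ adds $a_i$ and $a_{i+1}$, while
\begin{align*}
(\delta_0\psi)(a_1,\dots,a_n;x,y)&=\psi(a_2,\dots,a_n;\sh^{a_1}x,y),\\
(\delta_n\psi)(a_1,\dots,a_n;x,y)&=\psi(a_1,\dots,a_{n-1};x,\sh^{a_n}y).
\end{align*}
Our maps will commute with each $\delta_i$ separately.

\medskip\noindent\emph{Step 1: the definition of $\Phi$.}
For $x,y\in F$ and $m\geq0$, consider the word
\[ [x,y]_m=(x_1+y_m,\ x_2+y_{m-1},\ \dots,\ x_m+y_1)\in W. \]
Given $a_1,\dots,a_n$ with sum $m$, factorize $[x,y]_m=w_1\cdots w_n$ with $|w_i|=a_i$, and put
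\[ (\Phi c)(a_1,\dots,a_n;x,y)=c(w_1,\dots,w_n). \]
This map is contractive, and clearly commutes with $\delta_i$ for $0<i<n$. Deleting the first $a$ letters of $[x,y]_m$ leaves $[\sh^ax,y]_{m-a}$, and deleting the last $a$ letters leaves $[x,\sh^ay]_{m-a}$. So $\Phi$ also commutes with $\delta_0$ and $\delta_n$.

\medskip\noindent\emph{Step 2: the definition of $\Psi$.}
Let $\Gamma$ be the abelian group of finitely supported integer sequences indexed by $\Z$. The translation-invariant means on $\Gamma$ form a nonempty weak$^*$-compact convex set, which is preserved by the shift of indices. By the Markov--Kakutani theorem, there is a mean $\nu$ on $\Gamma$ invariant under both the translations and the shift.

For a word $w$ of length $m$, let $\overline w\in\Gamma$ have the letters of $w$ in positions $1,\dots,m$ and zeros elsewhere. For $u\in\Gamma$, define $x(u),y(w,u)\in F$ by
\[ x(u)_t=u_t,\qquad y(w,u)_t=(\overline w-u)_{m+1-t}\qquad(t\geq1). \]
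Put
\[ (\Psi\psi)(w_1,\dots,w_n)=\int_\Gamma\psi\bigl(|w_1|,\dots,|w_n|;\,x(u),\,y(w_1\cdots w_n,u)\bigr)\,d\nu(u). \]
This map is contractive. Since $[x(u),y(w,u)]_{|w|}=w$ for every $u$, we have $\Psi\Phi=\sid$.

\medskip\noindent\emph{Step 3: $\Psi$ is a chain map.}
It clearly commutes with $\delta_i$ for $0<i<n$. Let $w=w_1\cdots w_n$ and $m=|w|$.

For $\delta_n$, write $w=vw_n$ and $a=|w_n|$. The sequences $\overline w$ and $\overline v$ agree in all positions $t\le m-a$. Hence $\sh^ay(w,u)=y(v,u)$, and so $\Psi\delta_n=\delta_n\Psi$.

For $\delta_0$, write instead $w=w_1v$ and $a=|w_1|$. Define $u'\in\Gamma$ by $u'_t=(u-\overline{w_1})_{t+a}$ for $t\in\Z$. As $\overline{w_1}$ vanishes beyond position $a$, we have $x(u')=\sh^ax(u)$. Also $\overline v_t=(\overline w-\overline{w_1})_{t+a}$, so that
\[ (\overline v-u')_t=(\overline w-u)_{t+a}\qquad(t\in\Z). \]
Since $|v|=m-a$, this gives $y(v,u')=y(w,u)$. Therefore
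\[ (\Psi\delta_0\psi)(w_1,\dots,w_n)=\int_\Gamma\psi\bigl(|w_2|,\dots,|w_n|;\,x(u'),\,y(v,u')\bigr)\,d\nu(u). \]
The map $u\mapsto u'$ is a translation followed by a power of the shift, so it preserves $\nu$. The right-hand side is thus $(\Psi\psi)(w_2,\dots,w_n)$, as required.
\end{proof}

The second ingredient is due to Monod and Zhou \cite[Theorems 2.1 and 3.1]{MZ} when $S$ is a group. Their argument needs inverses only in $G$; see Appendix~\ref{app}.

\begin{propn}\label{p:MZ}
Let $\pi:S\to G$ be a homomorphism from a monoid onto a group. Then $\pi^*:\cC_b^*(G)\to\cC_b^*(S)$ has a left inverse which is a contractive chain map.
\end{propn}

\begin{proof}[Proof of Theorem~\ref{t:nonsym}]
Since $G$ is countable, there is a surjective homomorphism $\pi:W\to G$. Consider the contractive chain maps
\[ \cC_b^*(G)\xrightarrow{\ \pi^*\ }\cC_b^*(W)\xrightarrow{\ \Phi\ }\cC^*(A,\cN)\longrightarrow\cC^*(\fA_k,\cN), \]
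the last being induced by $\fA_k\to A$. Each has a contractive chain map as a left inverse. For the first two this follows from Propositions \ref{p:MZ} and~\ref{p:words}. For the third, restrict cochains to the copy of $A$ generated by $z_1$. Passing to cohomology proves the first assertion.

Let $n\geq2$, and let $G_0$ be the fundamental group of a closed oriented hyperbolic $n$-manifold. The volume class is a nonzero element of $H_b^n(G_0)$ \cite[\S1.2]{Gromov}. Take $G=\bigoplus_\Nat G_0$ and pull this class back along each coordinate projection. Restriction to the summands shows that the resulting classes are linearly independent.
\end{proof}

\begin{coroll}
For every $k\geq1$, the global dimension, the bidimension, the weak global dimension and the weak bidimension of $\ell^1(\Z_+^k)$ are all infinite. In particular, this algebra is not $n$-amenable for any $n$.
\end{coroll}

\begin{proof}
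If any of these dimensions were finite, then $\Ext^n_{\fA_k}(X,X')=\cH^n(\fA_k,(X\ptp X)')$ would vanish for large $n$.
\end{proof}

\appendix
\section{Convex splitting for monoids}\label{app}

We prove Proposition~\ref{p:MZ}, following the method of \cite{MZ}.

\begin{proof}
Multiply means on $S$ by the rule
\[ (\mu\nu)(f)=\int\Bigl(\int f(st)\,d\nu(t)\Bigr)d\mu(s)\qquad(f\in\ell^\infty(S)). \]
This product is associative, and for fixed $\nu$ it is affine and weak$^*$-continuous in $\mu$. Let $\cM_g$ be the set of means giving mass $1$ to $\pi^{-1}(g)$. It is nonempty, convex and weak$^*$-compact, and $\cM_g\cM_h\subseteq\cM_{gh}$.

By Zorn's lemma there is a minimal nonempty compact convex set $L\subseteq\cM_1$ with $\cM_1L\subseteq L$. For $\nu\in L$, the continuous affine map $\mu\mapsto\mu\nu$ sends $L$ into itself. Its set of fixed points in $L$ is nonempty by the Markov--Kakutani theorem. This set is also compact, convex and stable under left multiplication by $\cM_1$, so it is all of $L$. Thus $\mu\nu=\mu$ for all $\mu,\nu\in L$. Fixing $e\in L$, we obtain
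\[ ee=e,\qquad e\cM_1e=\{e\}. \]

Let $\mu,\mu'\in\cM_g$ and choose $\nu\in\cM_{g^{-1}}$. Both $\nu e\mu'$ and $\mu e\nu$ lie in $\cM_1$, so
\[ e\mu e=e\mu\,(e\nu e\mu'e)=(e\mu e\nu e)\,\mu'e=e\mu'e. \]
Hence $e\cM_ge$ consists of a single mean $m_g\in\cM_g$. Since $m_gm_h\in e\cM_{gh}e$, we have $m_gm_h=m_{gh}$.

For $c\in\cC_b^n(S)$ put
\[ (\tau c)(g_1,\dots,g_n)=\int\cdots\int c(s_1,\dots,s_n)\,dm_{g_n}(s_n)\cdots dm_{g_1}(s_1), \]
where $s_n$ is averaged first. This map is contractive. It commutes with the two outer maps $\delta_i$ because means preserve constants, and with the inner ones because $m_gm_h=m_{gh}$. Finally, $\tau\pi^*=\sid$ because $m_g\in\cM_g$.
\end{proof}

\end{document}
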